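\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}

\newcommand{\lda}{\lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
\textbf{\Large Non-Local Charges and Sigma Models on Homogeneous Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\centerline{\bf Abstract}
We study which two-dimensional sigma models on a compact homogeneous space $G/H$ possess the non-local charge of L\"uscher and Pohlmeyer. Without $B$-field, we solve the problem for all semisimple $G$ and all invariant metrics: the target must be locally a product of a symmetric space and of copies of $SU(2)$ with left-invariant metrics. With an invariant $B$-field and $G$ simple, we solve it for the Killing metric whenever $\dim H>0$, and for all metrics when $H$ has maximal rank. In the latter case, which includes all flag manifolds, the $\ZZ_m$-graded models of Young are the only solutions, and real couplings force the target to be symmetric. A model on $Spin(8)/G_2$ with an elliptic Lax pair shows that further solutions exist outside these classes.

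\section{Introduction}

The hidden symmetry of two-dimensional sigma models was discovered for spheres in \cite{Po,LP}. If $K_\pm$ are the light-cone components of the Noether current, its first manifestation is the existence of local functions $U_\pm$ of the field such that
\begin{equation}\label{eq:nl}
\partial_+U_--\partial_-U_+=[K_+,K_-]
\end{equation}
as a consequence of the equations of motion. This relation produces a bilocal conserved charge, which is at the origin of Yangian symmetry \cite{MK}. It holds, together with a full Lax pair, for principal chiral fields \cite{ZM} and for symmetric spaces \cite{EF}.

It is natural to ask which other homogeneous targets have this property. Eichenherr and Forger \cite{EF} characterized symmetric spaces by a dual symmetry, which corresponds to one prescribed form of the Lax pair. Once this form is relaxed, there are more examples: the group $SU(2)$ with any left-invariant metric \cite{Ch}, the $\ZZ_m$-graded cosets of Young \cite{Yo} and the complex homogeneous spaces of Bykov \cite{By1,By2}. The last two families use the Killing metric and a tuned $B$-field. They contain models on flag manifolds, a class of targets which also arises from spin chains \cite{ABW}. General conditions for a Lax pair have been written down in \cite{So,Mo,Se}, and a general construction is given in \cite{CY}. To our knowledge, however, it has not been decided whether the above examples are the only ones, either for vanishing $B$-field or on flag manifolds.

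In this paper, we answer both questions, with no ansatz for $U_\pm$ beyond locality and smoothness. Section \ref{sec:crit} reduces \eqref{eq:nl} to an equation in the Lie algebra of $G$. In Section \ref{sec:noB}, we solve this equation for vanishing $B$-field. Section \ref{sec:B} treats the $B$-field, first for the Killing metric and then for arbitrary metrics on spaces of maximal rank, and it ends with the elliptic example. In every case that we classify, the single charge \eqref{eq:nl} turns out to imply a Lax pair.

\section{An algebraic criterion for the non-local charge}\label{sec:crit}

Let $G$ be a compact connected semisimple Lie group and $H\neq G$ a closed connected subgroup. We write $\fg$ and $\fh$ for their complexified Lie algebras and assume that $\fh$ contains no nonzero ideal of $\fg$. Let $(\ ,\ )$ be minus the Killing form, $A^t$ the corresponding transpose, and $\pi$ the orthogonal projector on $\fm=\fh^\perp$. We denote by $\cE$ the space of endomorphisms of $\fg$ which vanish on $\fh$ and commute with $\ad\fh$. For any endomorphism $A$ we set
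\begin{equation}
\delta A(x,y)=[Ax,y]+[x,Ay]-A[x,y]\;.
\end{equation}
Finally, $t(x,y,z)=([x,y],z)$, and $A_it$ is the trilinear form obtained by inserting $A$ in the $i$-th argument of $t$. In an orthonormal basis of $\fg$ one has
\begin{equation}\label{eq:norm}
\sum_{a,b}t(e_a,e_b,z)\,t(e_a,e_b,z')=(z,z')\;.
\end{equation}

An invariant sigma model for the field $\phi=gH$ is defined by the Lagrangian
\begin{equation}
(Pj_+,j_-)\;,\qquad j_\pm=g^{-1}\partial_\pm g\;,\qquad P=S+B\;,
\end{equation}
where the metric $S\in\cE$ is symmetric and invertible on $\fm$, and the $B$-field $B\in\cE$ is skew-symmetric. We call the model \emph{real} if $S$ and $B$ preserve the compact real form and $S>0$ on $\fm$. Complex couplings are allowed because the $B$-fields of \cite{Yo,By2} are imaginary for compact $G$. The Noether current is $K_+=\Ad_gPj_+$, $K_-=\Ad_gP^tj_-$, and the equations of motion are $E=0$, where
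\begin{equation}\label{eq:eom}
E=\partial_-K_++\partial_+K_-=\Ad_g\big(P\partial_-j_++P^t\partial_+j_-+Q(j_+,j_-)\big)\;,
\end{equation}
with $Q(x,y)=[x,P^ty]-[Px,y]$. Since $P$ commutes with $\ad\fh$, the map $Q$ takes its values in $\fm$, and so does $\Ad_g^{-1}E$.

\begin{defi}\label{def:nl}
A local function is a smooth function of $\phi$ and of finitely many of its derivatives. The model has a non-local charge if there are $\fg$-valued local functions $U_\pm$ such that the difference of the two sides of \eqref{eq:nl} is a linear combination, with local coefficients, of the components of $E$ and of their derivatives.
\end{defi}

On a solution, define $\chi$ by $\partial_\pm\chi=\mp K_\pm$. Then \eqref{eq:nl} says that the one-form $U+\frac12[\chi,d\chi]$ is closed, and its integral over space is the charge of \cite{LP}. Relation \eqref{eq:nl} is also the coefficient of $\lda^2$ in the zero curvature equation of any Lax connection of the form
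\begin{equation}\label{eq:exp}
\mathcal L_\pm=\mp\lda K_\pm+\lda^2U_\pm+O(\lda^3)\;.
\end{equation}
Hence a model without non-local charge has no such Lax connection.

\begin{prop}\label{pro:crit}
The model has a non-local charge if and only if there exist $\mu,\nu\in\cE$ such that, with $a=\mu-\nu P$ and $b=\mu+\nu P^t$,
\begin{equation}\label{eq:C}
[Px,P^ty]=[ax,y]+[x,by]-\mu[x,y]-\nu Q(x,y)\;,\qquad x,y\in\fg\;.
\end{equation}
\end{prop}
\proof Apply the identity of Definition \ref{def:nl} to the field $\phi(sx^+,s'x^-)$ and take the Taylor coefficient of $ss'$ at $s=s'=0$. Both $E$ and $[K_+,K_-]$ scale as $ss'$. We obtain
\begin{equation}\label{eq:lin}
\partial_+U_--\partial_-U_+-[K_+,K_-]=C(\phi)\,E\;,
\end{equation}
where now $U_\pm$ depends only on $\phi$ and, linearly, on $\partial_\pm\phi$. After averaging over $G$, we may assume that $U_\pm$ and $C$ are equivariant. Thus $U_+=\Ad_gaj_+$, $U_-=\Ad_gbj_-$ and $C=\Ad_g\nu\Ad_g^{-1}$, with $a,b\in\cE$. Replacing $\nu$ by $\nu\pi$, we also have $\nu\in\cE$.

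We eliminate $\partial_+j_-$ by the Maurer--Cartan equation $\partial_+j_-=\partial_-j_+-[j_+,j_-]$. The values of $x=j_+$, $y=j_-$ and $\partial_-j_+$ at a point are independent. The terms of \eqref{eq:lin} containing $\partial_-j_+$ give $b-a=\nu(P+P^t)$, and the remaining ones give \eqref{eq:C} with $\mu=b-\nu P^t$. Read backwards, this computation proves the converse.
\endproof

\begin{rem}\label{rem:eq}
The existence of the charge is unaffected by rescaling $P$. It is also unaffected by adding a closed $B$-field $\ad w$ with $[w,\fh]=0$. Indeed, with $\rho=\Ad_gw$, this changes $K_\pm$ into $K_\pm\mp\partial_\pm\rho$ and leaves $E$ unchanged, and one replaces $U_\pm$ by $U_\pm\pm[\rho,K_\pm]-\frac12[\rho,\partial_\pm\rho]$. We say that $P$ and $P+\ad w$ are equivalent.
\end{rem}

\begin{rem}\label{rem:split}
Suppose that $\fm$ is the orthogonal direct sum of $\fh$-stable subspaces $\fm^{(i)}$ with $[\fm^{(i)},\fm^{(j)}]=0$ for $i\neq j$. Then $[\fm^{(i)},\fm^{(i)}]\subset\fm^{(i)}+\fh$, so the spaces $\fm^{(i)}+[\fm^{(i)},\fm^{(i)}]$ are commuting ideals. The orthogonal complement of their sum is an ideal contained in $\fh$, hence zero. The pair $(\fg,\fh)$ therefore splits accordingly. In particular, one always has $\fg=\fm+[\fm,\fm]$.
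\end{rem}

To produce Lax pairs we use the following sufficient condition, which is a version of the one in \cite{Se}.

\begin{prop}\label{pro:lax}
Let $A_+=1-\lda P+O(\lda^2)$ and $A_-=1+\lda P^t+O(\lda^2)$ be holomorphic near $\lda=0$, with $A_\pm-1\in\cE$. Suppose that
\begin{equation}\label{eq:close}
[A_+x,A_-y]=A_+u(x,y)+A_-v(x,y)\;,\qquad x,y\in\fg\;,
\end{equation}
for bilinear maps $u$, $v$ independent of $\lda$. Then $L_\pm=A_\pm j_\pm$ is a Lax pair for the model, and the model has a non-local charge.
\end{prop}
\proof The orders $\lda^0$ and $\lda^1$ of \eqref{eq:close} give $u+v=[x,y]$ and $P^tv-Pu=Q$. Set $\hat\nu=(A_--A_+)(2S)^{-1}\pi$ and $\hat\mu=A_++\hat\nu P$, so that $A_-=\hat\mu+\hat\nu P^t$. Then \eqref{eq:close} reads $[A_+x,A_-y]=\hat\mu[x,y]+\hat\nu Q(x,y)$. Using the Maurer--Cartan equation, we get
\begin{equation}
\partial_+L_--\partial_-L_++[L_+,L_-]=\hat\nu\Ad_g^{-1}E\;,\qquad \hat\nu=\lda\pi+O(\lda^2)\;.
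\end{equation}
The gauge transform $\Ad_g(L_\pm-j_\pm)$ has the form \eqref{eq:exp}, which yields the charge.
\endproof

\section{Models without $B$-field}\label{sec:noB}

In this section the model is real, and $\fg$, $\fh$, $\fm$ stand for the compact real forms.

\begin{prop}\label{pro:noB}
A real model with $B=0$ has a non-local charge if and only if $(\fg,\fh,S)$ is a direct sum of triples of the following kinds:
\begin{itemize}
\item[(i)] $(\fg,\fh)$ is a symmetric pair and $S$ is a multiple of $\pi$;
\item[(ii)] $\fg$ is simple, $\fh=0$ and $S$ is scalar;
\item[(iii)] $\fg=su(2)$, $\fh=0$ and $S$ is arbitrary.
\end{itemize}
\end{prop}
\proof For $P=S$, the terms of \eqref{eq:C} containing $\nu$ are symmetric in $x,y$, and the others are skew-symmetric. Taking real parts, we see that the charge exists if and only if
\begin{equation}\label{eq:SS}
[Sx,Sy]=\delta\mu(x,y)
\end{equation}
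for some real $\mu\in\cE$. This condition is preserved by direct sums. In case (i) with $S=s\pi$, it holds for $\mu=s^2\pi/2$. In case (ii) with $S=s$, it holds for $\mu=s^2$. In case (iii) with $S=\mathrm{diag}(s_1,s_2,s_3)$ in an orthonormal basis, it holds for the diagonal matrix with entries $\mu_k=s_k(s_i+s_j)/2$, where $\{i,j,k\}=\{1,2,3\}$.

Conversely, assume \eqref{eq:SS} and write $\mu=\Sigma+\Lambda$ with $\Sigma$ symmetric and $\Lambda$ skew-symmetric. Then
\begin{equation}\label{eq:tens}
S_1S_2t=(\Sigma_1+\Sigma_2-\Sigma_3)t+\tau\;,\qquad \tau=(\Lambda_1+\Lambda_2+\Lambda_3)t\;.
\end{equation}
Take the scalar product with $\Lambda_3t$. The operators $S_1S_2$, $\Sigma_1$, $\Sigma_2$ are symmetric and commute with the skew-symmetric operator $\Lambda_3$, so they do not contribute. By \eqref{eq:norm}, $\langle\Sigma_3t,\Lambda_3t\rangle=\tr(\Sigma\Lambda)=0$. Therefore $\langle\tau,\tau\rangle=3\langle\tau,\Lambda_3t\rangle=0$, that is $\tau=0$. Adding the two other cyclic versions of \eqref{eq:tens}, we find
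\begin{equation}\label{eq:anti}
S_3(S_1+S_2)t=2\Sigma_3t\;.
\end{equation}
Define a symmetric operator $C$ by $(Cz,z')=\sum_{a,b}t(Se_a,e_b,z)\,t(e_a,e_b,z')$. It commutes with $\ad\fh$. Contracting \eqref{eq:anti} with $t$ in the first two arguments gives $\Sigma=CS$. As $\Sigma$ is symmetric, $C$ and $S$ commute.

Write $\fm=\fm_0\oplus\fm_1$, where $\fm_0$ is the centralizer of $\fh$ in $\fm$ and $\fm_1=[\fh,\fm]$. Choose an orthonormal basis adapted to $\fh\oplus\fm_0\oplus\fm_1$, with $Se_i=s_ie_i$ and $Ce_i=c_ie_i$. Then \eqref{eq:anti} means that
\begin{equation}\label{eq:sum}
s_i+s_j+s_k=s_k+2c_k\qquad\text{whenever}\quad t(e_i,e_j,e_k)\neq0\ \text{ and }\ e_k\in\fm\;.
\end{equation}
The left-hand side is symmetric in $i,j,k$. Hence distinct eigenspaces of $S+2C$ in $\fm$ commute. By Remark \ref{rem:split}, we may assume that $S+2C$ is a scalar $r$ on $\fm$.

If $e_k\in\fm_1$, there are $e_i\in\fh$ and $e_j\in\fm$ with $t(e_i,e_j,e_k)\neq0$. Here $s_i=0$, and $s_j=s_k$ because $S$ commutes with $\ad e_i$. Thus $S=r/2$ on $\fm_1$. Since $S>0$ on $\fm$, relation \eqref{eq:sum} now gives $t(\fm_1,\fm_1,\fm)=0$. We also have $t(\fm_0,\fh,\fg)=0$, and $t(\fm_0,\fm_0,\fm_1)=0$ because $[\fm_0,\fm_0]$ centralizes $\fh$. It follows that $\fm_0$ and $\fh\oplus\fm_1$ are commuting ideals, and that the second one is of kind (i).

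On the semisimple ideal $\fm_0$, set $D=S-r/3$. By \eqref{eq:sum}, $(D_1+D_2+D_3)t=0$. Taking one argument in a simple ideal and the other two in a different one, we see that $D$ preserves each simple ideal. On such an ideal, contraction with $t$ gives $D=2\sum_b\ad e_b\,D\ad e_b$. Since $\sum_b(\ad e_b)^2=-1$, we deduce
\begin{equation}
-\sum_b[\ad e_b,[\ad e_b,D]]=3D\;.
\end{equation}
The largest eigenvalue of the Casimir operator on the tensor square of the adjoint representation is attained at twice the highest root. It equals $2+2/h^\vee$, where $h^\vee$ is the dual Coxeter number. Hence $D=0$ unless $h^\vee=2$, which means that the ideal is $su(2)$.
\endproof

The last step recovers the known fact that $sl_2$ is the only simple Lie algebra with nonzero antiderivations (see \cite{Fi}). The three kinds of models have Lax pairs by \cite{EF}, \cite{ZM} and \cite{Ch} respectively. In particular, Cherednik's anisotropic model has no analogue, without $B$-field and with a non-local charge, on any other compact simple group.

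\section{Models with $B$-field}\label{sec:B}

From now on $\fg$ is complex and simple, and the couplings may be complex.

\subsection{The Killing metric}

In this subsection $\fh\neq0$ and $S$ is a multiple of $\pi$. We normalize it by $P+P^t=\pi$. The solutions are described by the following operators.

\begin{defi}
An operator $N\in\cE$ with $N+N^t=\pi$ is called admissible if it is diagonalizable and its eigenspaces $\fg_a=\ker(N-a)$ satisfy
\begin{equation}\label{eq:qg}
[\fg_a,\fg_b]\subset\fg_{a+b}\oplus\fg_{a+b-1}\;,\qquad a,b\in\CC\;.
\end{equation}
\end{defi}

For such an operator, $\exp(2i\pi N)$ is an automorphism of $\fg$. Young's models \cite{Yo} correspond to a $\ZZ_m$-grading whose component of degree zero is $\fh$, with $N=k/m$ on the component of degree $k$ for $0\leq k<m$. Bykov's models \cite{By2} correspond to the projector on the holomorphic part of $\fm$.

We first need a variant of Kostant's theorem on naturally reductive metrics \cite{Ko}.

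\begin{prop}\label{pro:comm}
Let $\varphi:\fm\to\fg$ be an $\fh$-equivariant linear map such that $[x,\varphi x]=0$ for all $x\in\fm$. Then $\varphi$ is a multiple of the inclusion.
\end{prop}
\proof By polarization, $[\varphi x,y]=[x,\varphi y]$ on $\fm$. Let $\fg$ act diagonally on $\fg\oplus\fg$. It preserves the symplectic form $\omega((x,y),(x',y'))=(x,y')-(y,x')$. Put $\gamma_x=(x,\varphi x)$, $\Gamma=\{\gamma_x:x\in\fm\}$ and $\Gamma'=[\fg,\Gamma]$. For $\xi\in\fg$ and $x,y\in\fm$,
\begin{equation}
\omega(\gamma_x,[\xi,\gamma_y])=(\xi,[\varphi y,x]-[y,\varphi x])=0\;,
\end{equation}
so $\Gamma$ is orthogonal to $\Gamma'$. The tensor $([x,y],[z,\varphi w])$ on $\fm$ is skew-symmetric in $x,y$ and in $z,w$, and its cyclic sum over $x,y,z$ vanishes by the Jacobi identity. Like any curvature tensor, it is then invariant under the exchange of the two pairs. This says that $[\fm,\Gamma]$ is isotropic. Since $[\fh,\Gamma]\subset\Gamma$, the whole space $\Gamma'$ is isotropic.

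The first projection of $\Gamma'$ is $[\fg,\fm]$. This is all of $\fg$, because its orthogonal complement centralizes $\fm$, which generates $\fg$. Therefore $\Gamma'$ is Lagrangian and contains $\Gamma$. It is the graph of an $\fh$-equivariant map $\Phi:\fg\to\fg$ extending $\varphi$.

For $\xi\in\fg$, consider the symmetric form $\omega([\xi,\gamma],\gamma')$ on $\Gamma'$. It vanishes if $\gamma\in\Gamma$. For $\gamma=(z,\Phi z)$ and $\gamma'=(z',\Phi z')$ with $z,z'\in\fh$, it equals $(\xi,[z,\Phi z']-[\Phi z,z'])$, which is zero by equivariance. Hence $[\xi,\Gamma']\subset\Gamma'$. So $\Phi$ commutes with $\ad\fg$ and is a scalar.
\endproof

\begin{prop}\label{pro:killing}
Let $\fh\neq0$ and $P+P^t=\pi$. The model has a non-local charge if and only if $P$ is equivalent to an admissible operator $N$. In this case it has the Lax pair
\begin{equation}\label{eq:laxN}
L_+=e^{-\lda N}j_+\;,\qquad L_-=e^{\lda N^t}j_-\;.
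\end{equation}
If the model is real, this happens if and only if $(\fg,\fh)$ is a symmetric pair and $B$ is closed.
\end{prop}
\proof Let $N$ be admissible, $A_+=e^{-\lda N}$ and $A_-=e^{\lda N^t}$. We check \eqref{eq:close}. It is clear if $x$ or $y$ lies in $\fh$. For $x\in\fg_a\cap\fm$ and $y\in\fg_b\cap\fm$, write $[x,y]=u+v$ with $u\in\fg_{a+b-1}$ and $v\in\fg_{a+b}$. The $\fh$-component of $[x,y]$ vanishes unless $a+b=1$, because $N+N^t=1$ on $\fm$. Hence $v\in\fm$, and both sides of \eqref{eq:close} equal $e^{-\lda(a+b-1)}[x,y]$. Proposition \ref{pro:lax} and Remark \ref{rem:eq} give \eqref{eq:laxN} and the charge. For a symmetric pair, $N=\pi/2$ is admissible.

Now assume \eqref{eq:C}. We proceed in four steps.

\emph{A pencil of Lie brackets.} For $y=x\in\fm$, equation \eqref{eq:C} becomes $[Px,x]=[x,\nu x]$. By Proposition \ref{pro:comm}, $\nu=c\pi-P$ for some constant $c$. When this is substituted into \eqref{eq:C}, the terms containing $c$ cancel. Using $P^ty=y-Py$ for $y\in\fm$, we are left with
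\begin{equation}\label{eq:nij}
[Px,Py]-P\,\delta P(x,y)=\delta R(x,y)\;,\qquad R=P-P^2-\mu\;.
\end{equation}
For $y\in\fh$ both sides vanish, so \eqref{eq:nij} holds on $\fg$. Define
\begin{equation}
[x,y]_\theta=[x,y]+\theta\,\delta P(x,y)\;.
\end{equation}
By \eqref{eq:nij}, the operator $A=1+\theta P-\theta^2R$ satisfies $[Ax,Ay]=A[x,y]_\theta+O(\theta^3)$. The Jacobi identity for $[\ ,\ ]_\theta$ is quadratic in $\theta$, so it holds exactly.

\emph{Its Killing form.} Put $d_x=\delta P(x,\cdot)$. Then $d_x\fh=0$ for all $x$, and $d_z=0$ for $z\in\fh$. With the three-form $F=(P_1+P_2+P_3)t$, we have
\begin{equation}\label{eq:F}
(d_xy,z)=F(x,y,z)-t(x,y,\pi z)\;.
\end{equation}
In particular $f(x,y,z)=(d_xy,\pi z)=(F-t)(\pi x,\pi y,\pi z)$ is a three-form. The symmetric form $\beta_\theta(x,y)=(x,y)+\theta(\pi x,y)$ is therefore invariant for $[\ ,\ ]_\theta$, since
\begin{equation}
\beta_\theta([x,y]_\theta,z)=(t+\theta F+\theta^2f)(x,y,z)\;.
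\end{equation}
For small $\theta$, the adjoint representation of $[\ ,\ ]_\theta$ remains irreducible, so its Killing form is proportional to $\beta_\theta$. On $\fh\neq0$, neither form depends on $\theta$. Hence the Killing form equals $-\beta_\theta$. Comparing the coefficients of $\theta^2$ and $\theta$, we obtain
\begin{equation}\label{eq:tr}
\tr(d_xd_y)=-\sum_{a,b}f(x,e_a,e_b)f(y,e_a,e_b)=0\;,\qquad \tr(\ad z\,d_x)=0\quad(z\in\fh)\;.
\end{equation}
Here and in the rest of the proof, $e_a$ is a real orthonormal basis of $\fm$.

\emph{The real case.} If $B$ is real, \eqref{eq:tr} gives $f=0$. On $\fm$ this reads $(B_1+B_2+B_3)t=-t/2$. A real skew-symmetric operator has no nonzero real eigenvalue, so $t$ vanishes on $\fm$ and the pair is symmetric. The three-form $(B_1+B_2+B_3)t$ then vanishes on $\fm$. By equivariance, it also vanishes when one argument lies in $\fh$. Thus $\delta B=0$, and $B=\ad w$ with $[w,\fh]=0$.

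\emph{The general case.} For $y\in\fm$ and $z\in\fh$, relations \eqref{eq:F} and \eqref{eq:tr} give
\begin{align*}
\sum_a(d_{e_a}^2x,y)&=\sum_{a,b}f(e_a,x,e_b)f(e_a,e_b,y)=0\;,\\
\sum_a(d_{e_a}^2x,z)&=\sum_a([z,e_a],d_{e_a}x)=\tr(\ad z\,d_x)=0\;.
\end{align*}
Hence $\sum_ad_{e_a}^2=0$. We now use the explicit form of Whitehead's lemma. In a semisimple Lie algebra with bases $v_i$, $v^i$ dual for the Killing form, a two-cocycle $\psi$ with values in the adjoint representation equals $\delta M$, where $Mx=\sum_i[v^i,\psi(v_i,x)]$. We apply it to the bracket $[\ ,\ ]_\theta$ and to its derivative $\psi=\delta P$. Only the basis vectors in $\fm$ contribute, and the dual of $e_a$ is $-e_a/(1+\theta)$. We find $M=N/(1+\theta)$, where
\begin{equation}\label{eq:N}
Nx=-\sum_a[e_a,\delta P(e_a,x)]
\end{equation}
defines an element of $\cE$ which does not depend on $\theta$.

Let $N$ act on bilinear maps by $(\cN\psi)(x,y)=\psi(Nx,y)+\psi(x,Ny)-N\psi(x,y)$, and let $\psi_0$ be the bracket of $\fg$. We have proved that $\cN(\psi_0+\theta\,\delta P)=(1+\theta)\,\delta P$, that is
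\begin{equation}
\delta N=\delta P\;,\qquad \cN^2\psi_0=\cN\psi_0\;.
\end{equation}
By the first relation, $N-P$ is a derivation vanishing on $\fh$, so $N$ is equivalent to $P$. By the second, $\psi_0=(\psi_0-\cN\psi_0)+\cN\psi_0$ lies in $\ker\cN\oplus\ker(\cN-1)$. The nilpotent part of $\cN$ therefore annihilates $\psi_0$. In other words, the nilpotent part of $N$ is a derivation. It vanishes on $\fh$, so $N$ is equivalent to its semisimple part. For the latter, the decomposition of $\psi_0$ is exactly \eqref{eq:qg}.
\endproof

The relation between pencils of Lie brackets and chiral-type equations goes back to Golubchik and Sokolov \cite{GS}, and operators satisfying \eqref{eq:nij} are studied in \cite{Pa}. The additional rigidity here comes from the subalgebra $\fh$, which fixes the Killing form of the whole pencil.

\subsection{Arbitrary metrics on spaces of maximal rank}

A flag manifold may carry many invariant metrics. We show that no choice of $B$-field can compensate for a departure from the Killing metric.

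\begin{prop}\label{pro:metric}
Suppose that $\fm=\bigoplus_\alpha\fm_\alpha$ is a sum of pairwise non-isomorphic irreducible $\fh$-modules, none of which is trivial or occurs in $\fh$. If the model has a non-local charge, then $S$ is a multiple of $\pi$.
\end{prop}
\proof Every element of $\cE$ acts on each $\fm_\alpha$ by a scalar. Let $p_\alpha$, $a_\alpha$, $b_\alpha$, $\mu_\alpha$, $\nu_\alpha$ be the scalars of the operators in \eqref{eq:C}. Let $\fm_{-\alpha}$ be the summand dual to $\fm_\alpha$, possibly with $-\alpha=\alpha$. Then $P^t=p_{-\alpha}$ and $2S=s_\alpha$ on $\fm_\alpha$, where $s_\alpha=p_\alpha+p_{-\alpha}\neq0$. Define $c_\alpha$ and $\theta_\alpha=\theta_{-\alpha}$ by
\begin{equation}\label{eq:ct}
c_\alpha=2a_\alpha-p_\alpha^2\;,\qquad c_\alpha+c_{-\alpha}=s_\alpha^2-2\theta_\alpha s_\alpha\;.
\end{equation}
As $\fm_\alpha$ is not trivial, $[\fm_\alpha,\fm_{-\alpha}]$ has a nonzero component in $\fh$. This component of \eqref{eq:C} gives $p_\alpha^2=a_\alpha+b_{-\alpha}$. Together with $b_\alpha-a_\alpha=\nu_\alpha s_\alpha$, it yields
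\begin{equation}\label{eq:bn}
b_\alpha=p_{-\alpha}^2-a_{-\alpha}\;,\qquad \nu_\alpha=\theta_\alpha-p_\alpha\;.
\end{equation}

Call $(\alpha,\beta,\gamma)$ a triangle if $t(\fm_\alpha,\fm_\beta,\fm_\gamma)\neq0$. The set of triangles is stable under permutations and, by complex conjugation, under a global change of sign. Fix a triangle and put $u=p_\alpha+p_\beta+p_\gamma$. For $x\in\fm_{-\alpha}$ and $y\in\fm_{-\beta}$, the component of \eqref{eq:C} in $\fm_\gamma$ is
\begin{equation}
p_{-\alpha}p_\beta=a_{-\alpha}+b_{-\beta}-\mu_\gamma-\nu_\gamma(p_\beta-p_{-\alpha})\;.
\end{equation}
We substitute $\mu_\gamma=a_\gamma+\nu_\gamma p_\gamma$ and \eqref{eq:bn}, and note that $p_\beta+p_\gamma-p_{-\alpha}=u-s_\alpha$. The result is
\begin{equation}\label{eq:tri}
c_\beta+c_\gamma-c_{-\alpha}=(u-s_\alpha)^2-2\theta_\gamma(u-s_\alpha)\;.
\end{equation}
Exchanging $\beta$ and $\gamma$ gives $(u-s_\alpha)(\theta_\beta-\theta_\gamma)=0$. For the opposite triangle, $u$ is replaced by $s_\alpha+s_\beta+s_\gamma-u$. Adding the two relations, we get
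\begin{equation}
(s_\beta+s_\gamma-s_\alpha)(\theta_\beta-\theta_\gamma)=0\;.
\end{equation}
At most one of the three numbers $s_\beta+s_\gamma-s_\alpha$, $s_\gamma+s_\alpha-s_\beta$, $s_\alpha+s_\beta-s_\gamma$ is zero, since their pairwise sums are $2s_\alpha$, $2s_\beta$, $2s_\gamma$. Hence $\theta_\alpha=\theta_\beta=\theta_\gamma=:\theta$.

Adding \eqref{eq:ct} to \eqref{eq:tri} now gives $c_\alpha+c_\beta+c_\gamma=u^2-2\theta u-2s_\alpha(u-s_\alpha)$. Thus $s_\alpha(u-s_\alpha)=s_\beta(u-s_\beta)$. Adding again the relation for the opposite triangle, we obtain
\begin{equation}
(s_\alpha+s_\beta-s_\gamma)(s_\alpha-s_\beta)=0\;.
\end{equation}
By the same argument, $s_\alpha=s_\beta=s_\gamma$.

The bracket of two distinct eigenspaces of $S$ in $\fm$ is therefore orthogonal to $\fm$. It is also orthogonal to $\fh$, by equivariance. Since $\fg$ is simple, Remark \ref{rem:split} shows that there is only one eigenspace.
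\endproof

We can now give the complete classification when $H$ has maximal rank, that is, when $G/H$ has nonzero Euler characteristic.

\begin{prop}\label{pro:rank}
Let $G$ be simple and let $H$ have maximal rank. An invariant sigma model on $G/H$ has a non-local charge if and only if, up to rescaling and a closed $B$-field, it is Young's model for a $\ZZ_m$-grading of $\fg$ whose component of degree zero is $\fh$. If $(\fg,\fh)$ is not a symmetric pair, no real model has a non-local charge.
\end{prop}
\proof Let $\ft\subset\fh$ be the complexified Lie algebra of a maximal torus. The weights of $\fm$ are nonzero, have multiplicity one and do not occur in $\fh$. So Proposition \ref{pro:metric} applies, and we may assume $P+P^t=\pi$. By Proposition \ref{pro:killing}, it only remains to identify the operator $N$ of \eqref{eq:N}.

This operator vanishes on $\ft$ and commutes with $\ad\ft$. Hence it is diagonal on root vectors, and it is admissible. Consider the Hermitian product $\langle x,y\rangle=(x,\bar y)$ and a unitary basis of $\fg$ consisting of root vectors and elements of $\ft$. If $x\in\fm$ is a vector of this basis, \eqref{eq:N} and \eqref{eq:norm} give
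\begin{equation}
\langle Nx,x\rangle=\sum_e\langle\delta N(e,x),[e,x]\rangle\;,\qquad 1=\sum_e\|[e,x]\|^2\;,
\end{equation}
where $e$ runs over the basis. By \eqref{eq:qg}, $\delta N(e,x)$ equals $0$ or $[e,x]$. It equals $0$ for $e\in\ft$, and it equals $[e,x]$ when $e$ belongs to the root opposite to that of $x$. Both cases contribute to the second sum. Moreover $\|[e,x]\|^2$ is rational for every root vector $e$, being the square of a structure constant or of the length of a root.

The eigenvalues of $N$ on $\fm$ are therefore rational and lie strictly between $0$ and $1$. Let $m$ be a common denominator. By \eqref{eq:qg}, the eigenspaces of $N$ form a $\ZZ_m$-grading with $\fh$ in degree zero, and $N=k/m$ in degree $k$.
\endproof

For instance, the flag manifolds $SU(n)/U(1)^{n-1}$ with $n\geq3$ carry no real model with a non-local charge, and their K\"ahler metrics are excluded for every $B$-field. The spaces $Sp(3)/Sp(1)^3$ and $F_4/Spin(8)$ carry no such model even with complex couplings, because their isotropy algebras are not fixed algebras of a single automorphism.

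\subsection{An elliptic example}

The hypothesis on multiplicities in Proposition \ref{pro:metric} cannot be removed. We show this by imposing equivariance under a non-cyclic group, in the manner of Mikhailov's reduction group \cite{Mi}.

Take $\fg=so(8)$ and $\fh=\fg_2$, the fixed algebra of the triality group $S_3$. The two nontrivial eigenspaces of an element of order three are copies of the seven-dimensional module, and they are exchanged by an element of order two. Thus $\fm=\CC^7\otimes\CC^2$, and
\begin{equation}\label{eq:so8}
[x\otimes p,y\otimes q]=\langle p,q\rangle\,D(x,y)+(x\times y)\otimes(p*q)\;.
\end{equation}
Here $D(x,y)\in\fh$ and $x\times y\in\CC^7$ are skew-symmetric equivariant maps, and
\begin{equation}
\langle p,q\rangle=p_1q_2+p_2q_1\;,\qquad p*q=(p_2q_2,\,p_1q_1)\;.
\end{equation}
The Killing form on $\fm$ is the product of an invariant form on $\CC^7$ with $\langle\ ,\ \rangle$.

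Let $\Omega\subset\CC$ be a lattice, $\omega_0,\dots,\omega_3$ representatives of $\frac12\Omega/\Omega$, and $\varrho$ a character of $\Omega$ of order three. Consider meromorphic functions with $f(\zeta+l)=\varrho(l)f(\zeta)$ for $l\in\Omega$. The only holomorphic one is zero. By the Riemann--Roch theorem, there is one such function $f_i$, up to a factor, whose poles are simple and lie at $\omega_i+\Omega$. Its zero is not a half-period, because $\varrho$ has order three. We set
\begin{equation}
F_i(\zeta)=(f_i(\zeta),f_i(-\zeta))\in\CC^2\;.
\end{equation}
Let $\Phi_+$ be the matrix with columns $F_0,F_1$, and $\Phi_-$ the matrix with columns $F_2,F_3$.

\begin{prop}
For generic $\zeta_0$, let $A_\pm(\lda)$ act as the identity on $\fh$ and as $1\otimes\Phi_\pm(\zeta_0+\lda)\Phi_\pm(\zeta_0)^{-1}$ on $\fm$. Then $P=-A_+'(0)$ defines a sigma model on $Spin(8)/G_2$, with complex couplings, which has the Lax pair $L_\pm=A_\pm j_\pm$ and a non-local charge. Its metric is not a multiple of the Killing metric.
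\end{prop}
\proof Let $i\neq j$. The function $\langle F_i,F_j\rangle$ is elliptic and even, with at most simple poles at half-periods. It is therefore constant. The function $f_i(-\zeta)f_j(-\zeta)$ has multiplier $\varrho^{-2}=\varrho$ and at most simple poles at $\omega_i$ and $\omega_j$. It is therefore a linear combination of $f_i$ and $f_j$, and $F_i*F_j$ is the same combination of $F_i$ and $F_j$.

The function $\gamma_i=\langle F_i,F_i\rangle$ has a double pole at $\omega_i$, and it is finite and nonzero at the other half-periods. Hence the Gram determinants of $\Phi_\pm$ are not identically zero, and $A_\pm$ is well defined. The two facts above, together with \eqref{eq:so8}, give $A_-^tA_+=1$ and \eqref{eq:close}. In particular $A_-'(0)=P^t$.

In the basis $F_0(\zeta_0),F_1(\zeta_0)$, the bilinear form of $2S=-(A_+^tA_+)'(0)$ has the matrix $-\mathrm{diag}(\gamma_0'(\zeta_0),\gamma_1'(\zeta_0))$. For generic $\zeta_0$ it is invertible. It is not proportional to the Gram matrix, since $\gamma_0/\gamma_1$ is not constant. Proposition \ref{pro:lax} completes the proof.
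\endproof

\section{Conclusions and outlook}

Propositions \ref{pro:noB} and \ref{pro:rank} show that the known lists of models with a L\"uscher--Pohlmeyer charge are complete in two settings: for all invariant Riemannian metrics without $B$-field on homogeneous spaces of compact semisimple groups, and for all invariant couplings on quotients of a simple group by a subgroup of maximal rank. Proposition \ref{pro:killing} settles the Killing metric for simple $G$ and any $H$ of positive dimension. In each of these settings, the second order of the zero curvature equation already guarantees a Lax pair.

Two limitations should be kept in mind. First, our non-existence results concern the charge \eqref{eq:nl} and Lax connections of the form \eqref{eq:exp}. They do not exclude Lax pairs unrelated to the Noether current of $G$. Second, we have not solved \eqref{eq:C} when the subgroup, the metric and the $B$-field are all arbitrary, and we have not considered Wess--Zumino terms. The example on $Spin(8)/G_2$ shows that the general answer for complex couplings goes beyond cyclic gradings. For real couplings, it remains to be decided whether a simple group with $\dim H>0$ always forces a symmetric pair.

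\end{document}
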